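# Orbital threshold for rotating dipolar bosons in the strongly correlated regime

Claude

*Autonomous unpublished manuscript*

## Abstract

Multiconfigurational simulations of rotating dipolar bosons show unusual states in which central clusters coexist with vortices or with a delocalized aura. Only a few orbitals are affordable in such simulations, so it is hard to tell which of these states belong to the exact problem. Here we analyze the method for every particle number $N$ and orbital number $M$, using a sharp pigeonhole inequality for bosons. In the Thomas-Fermi limit with $M<N$, we prove that the optimal state consists of $M-1$ single bosons near the trap center and one condensate of $N-M+1$ bosons around them. We obtain its energy, density, and fragmentation in closed form, and show that it becomes orthogonal to the exact ground state. For strong interactions or fast rotation, the leading energy is correct if and only if $M\ge N$. Our bounds also apply at finite parameters. At a point within the previously simulated range for $N=50$, every five-orbital state lies more than 30% above the exact energy.

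## I. Introduction

Magnetic atoms and polar molecules give access to quantum gases with strong, long-range interactions [1]. Quantized vortices have been observed in dipolar condensates and supersolids [2]. At faster rotation, such gases are expected to enter strongly correlated phases [3].

The mean-field side of this problem is well understood. For contact interactions, the rapidly rotating Gross-Pitaevskii ground state has a Thomas-Fermi profile with a renormalized coupling [4]. The renormalization was recently proved to equal the triangular Abrikosov ratio [5]. These results concern a single orbital.

The multiconfigurational time-dependent Hartree (MCTDH) method goes further by optimizing over all states built from $M$ orbitals [6]. Molignini applied it to rotating dipolar bosons with $N\le50$ and $M\le10$ [7]. That study found large energy gains, strong fragmentation, and central clusters surrounded by vortices or by an "aura". For $N=20$ and $N=50$, it used at most five orbitals. A later study of rotating contact-interacting gases treats $N=100$ with three [8].

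It has long been recognized that strong repulsion can demand many more orbitals. States with one orbital per boson describe fermionization [9] and crystalline boson molecules, which can lie below the mean-field vortex states [10]. Benchmarks also show that convergence can be slow and that orbital occupations can be a misleading test of it [11]. These works use particular trial states or small systems, and do not bound what the *best* $M$-orbital state can achieve. Quantum de Finetti theorems do apply to all states [12], but their errors are proportional to $M/N$ and to the size of the interaction. They do not resolve the effect of one added orbital.

In this work, we prove a sharp inequality valid for every $M$-orbital state, and use it to determine how the MCTDH ground state depends on $M$. A state of central bosons inside an aura emerges as the exact solution of the *truncated* problem, and it disappears at $M=N$. All our results are analytic, and the numbers we quote are evaluations of explicit formulas.

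Section II defines the model and the limits we consider. Section III presents the inequality, and Sec. IV gives its consequences. Section V discusses the conclusions and the remaining questions. The appendices contain the proofs.

## II. System and protocol

We study the Hamiltonian of Ref. [7] for $N\geq2$ bosons in two dimensions. In trap units $\hbar=m=\omega=1$, and for rotation speed $0\le\Omega<1$, it reads

$$
H=\sum_{j=1}^N\Big[\tfrac12\boldsymbol\Pi_j^2+V(\mathbf r_j)\Big]+\sum_{j<k}W(\mathbf r_j-\mathbf r_k). \tag{1}
$$

Here $\boldsymbol\Pi=-i\nabla-\Omega\mathbf r^\perp$ with $\mathbf r^\perp=(-y,x)$. The effective trap is $V=\kappa r^2/2$ with $\kappa=1-\Omega^2$. The kinetic term satisfies $\boldsymbol\Pi^2/2\ge\Omega$. The regularized dipolar repulsion and its integral are

$$
W(\mathbf r)=\frac{g}{r^3+\alpha},\qquad a=\int W\,d^2r=\frac{4\pi^2}{3\sqrt3}\,\frac g{r_0},\qquad r_0=\alpha^{1/3}. \tag{2}
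$$

An *$M$-orbital state* is any $N$-boson state built on an $M$-dimensional space $\mathcal K$ of finite-energy orbitals. The MCTDH energy $E_M$ is the infimum of $\langle H\rangle$ over all such states and all $\mathcal K$. The exact energy is $E_\infty$. We subtract the noninteracting value and write $\Delta_M=E_M-N$.

Fragmentation is measured by the inverse participation ratio $\mathrm{IPR}=N^2/\operatorname{Tr}\gamma^2$, where $\gamma$ is the one-body density matrix with trace $N$.

For $M<N$, the relevant particle number, chemical potential, and radius turn out to be

$$
L=N-M+1,\qquad \mu=\sqrt{\frac{\kappa a(L-1)}{\pi}},\qquad R=\sqrt{\frac{2\mu}\kappa}. \tag{3}
$$

We consider three limits, each at arbitrary fixed $N$ and $M$.

- *Thomas-Fermi* (TF): $\mu\to\infty$ and $\mu r_0^2\to0$. The healing length is then much smaller than the oscillator length and much larger than $r_0$. This includes $\alpha\to0$ at any fixed $g>0$ and $\Omega$.
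- *Strong coupling* (SC): $g\to\infty$ at fixed $\alpha$ and $\Omega$.
- *Fast rotation* (FR): $\Omega\to1$ at fixed $\alpha$ and $g>0$.

In all three, $R\to\infty$ and $R/r_0\to\infty$.

## III. Methods

If $N>M$ particles are placed in $M$ boxes, some must share a box. We need a version of this principle for orbitals that overlap arbitrarily and for arbitrary superpositions of configurations.

We call a *detector* any family of operators $A_u\ge0$ on $\mathcal K$ with $\int A_u\,du=1$. The label $u$ may be discrete or continuous. The mean count $n_u$ and the coincidence count $s_u^2$ are

$$
n_u=\Big\langle\sum_jA_u^{(j)}\Big\rangle,\qquad s_u^2=\Big\langle\sum_{j\ne k}A_u^{(j)}A_u^{(k)}\Big\rangle. \tag{4}
$$

For example, let $P$ project onto $\mathcal K$, divide space into cells $Q_u$, and take $A_u=P1_{Q_u}P$. Then $n_u$ is the mean number of particles in a cell, and $s_u^2$ is the mean number of ordered pairs in it.

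**Result 1.** *Let $M<N$ and $C=\sqrt{L/(L-1)}$. Every pure or mixed $M$-orbital state and every detector satisfy*

$$
\int\min\{n_u,\,Cs_u\}\,du\ \ge\ L. \tag{5}
$$

The proof is in Appendix A. Equality holds for the permanent $|L,1,\dots,1\rangle$ measured in its own orbital basis, so the inequality is sharp for all $N$ and $M$.

To turn Eq. (5) into an energy bound, take $V_u\ge0$ and $\lambda,\nu>0$. Replace both $n_u$ and $Cs_u$ by their minimum and complete the square. This gives

$$
\int\Big(V_un_u+\frac\lambda2s_u^2\Big)du\ \ge\ \nu L-\frac{C^2}{2\lambda}\int(\nu-V_u)_+^2\,du. \tag{6}
$$

Maximized over $\nu$, the right side is the Thomas-Fermi energy of $L$ bosons in one orbital with contact coupling $\lambda$. For $V_u=\kappa u^2/2$ in the plane, it equals $\frac23L\sqrt{\kappa\lambda(L-1)/\pi}$. Each added orbital can thus remove at most one particle from the Thomas-Fermi energy. Equations (5) and (6) hold in any dimension and for any nonnegative trap.

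## IV. Results

Two kinds of state appear below. An *aura state* has $M-1$ singly occupied orbitals near the trap center and one extended orbital with $L$ bosons. A *Wigner molecule* has all $N$ bosons localized separately. We begin with $M<N$, continue with $M\ge N$, and then turn to large systems and to a finite example.

### A. $M<N$ orbitals

Our first bound requires no limit.

**Result 2.** *For all $M<N$, $g,\alpha>0$, $0\le\Omega<1$, and $0<\eta<1$,*

$$
E_M\ \ge\ N\Omega+\frac23L\sqrt{\frac{2(1-\eta)(L-1)\kappa g}{r_0}}-\frac{N\kappa r_0^2}{\pi\eta(1-\eta)}. \tag{7}
$$

It is derived in Appendix B. In the TF limit, the variational problem can be solved exactly at leading order.

**Result 3.** *Let $M<N$. In the TF limit,*

$$
\Delta_M=\big[1+o(1)\big]\,\frac23(N-M+1)\sqrt{\frac{\kappa a(N-M)}\pi}. \tag{8}
$$

*Let $\Psi$ be any $M$-orbital state with energy $E_M+o(\mu)$. In a suitable orbital basis, its norm distance from the single permanent $|L,1,\dots,1\rangle$ tends to zero. Its fragmentation and density $\rho$ satisfy*

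$$
\mathrm{IPR}\to\frac{N^2}{L^2+M-1},\qquad R^2\rho(R\mathbf y)\to(M-1)\delta(\mathbf y)+\frac{2L}\pi(1-y^2)_+ , \tag{9}
$$

*where the density converges weakly. The overlap of $\Psi$ with every exact ground state tends to zero.*

The upper bound is proved in Appendix C and the rest in Appendix D. The optimization thus selects an aura state out of all superpositions of $\binom{N+M-1}{N}$ configurations.

In the other two limits, the same formula gives the energy to within 10%.

**Result 4.** *Let $M<N$. In the SC and FR limits, every limit point of $\Delta_M/(\frac23L\mu)$ lies in the interval*

$$
\Big[\big(3\sqrt3/2\pi\big)^{1/2},\ \sqrt\beta\,\Big]. \tag{10}
$$

*Here $\beta=1$ for SC, and $\beta$ is the Abrikosov ratio $\beta_A\simeq1.1596$ for FR.*

The endpoints are approximately $0.909$ and either $1$ or $1.077$. The lower one follows from Eq. (7) by taking the limit first and then $\eta\to0$, because $\kappa=2\mu/R^2=o(\mu)$. The upper one comes from the aura states of Appendix C, whose aura carries a triangular vortex lattice in the FR limit.

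### B. $M\ge N$ orbitals

Once each boson has its own orbital, the Wigner molecule of Ref. [10] becomes available. Define the classical constant

$$
e_N=\min_{\mathbf y_1,\dots,\mathbf y_N}\Big[\frac12\sum_jy_j^2+\sum_{j<k}|\mathbf y_j-\mathbf y_k|^{-3}\Big].
$$

Appendix C verifies that, in the SC and FR limits,

$$
\Delta_M=\big[e_N+o(1)\big]\,g^{2/5}\kappa^{3/5}\qquad(N\le M\le\infty). \tag{11}
$$

It also shows that $\Delta_N=o(\mu)$ in all three limits. Together with Results 3 and 4, this locates the threshold exactly.

**Result 5.** *In all three limits, $\Delta_M/\Delta_\infty\to\infty$ for every $M\le N-1$. In the SC and FR limits, $\Delta_M/\Delta_\infty\to1$ for every $M\ge N$.*

A single missing orbital changes the scaling exponent of $\Delta_M$:

| Limit | $M<N$ | $M\ge N$ |
|---|---|---|
| $g\to\infty$ | $g^{1/2}$ | $g^{2/5}$ |
| $\Omega\to1$ | $(1-\Omega)^{1/2}$ | $(1-\Omega)^{3/5}$ |
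| $\alpha\to0$ | $\alpha^{-1/6}$ | bounded |

### C. Large particle numbers

The need for about one orbital per boson persists in the thermodynamic limit at low density. Let $d_N=(g/\kappa N)^{1/5}$, which is the scale of the spacing in a Wigner crystal.

**Result 6.** *There are constants $c$ and $d_0$, depending only on $g$ and $\alpha$, with the following property. For every $N$ and $\Omega$ with $d_N\ge d_0$,*

$$
\Delta_M\le2\Delta_\infty\quad\Longrightarrow\quad M\ge N\big(1-c\,d_N^{-1/3}\big). \tag{12}
$$

Indeed, Appendix C gives $\Delta_\infty\le c'Ng/d_N^3$. For $M<N$, Eq. (7) with $\eta=1/2$ gives

$$
\Delta_M\ge\frac23\Big(1-\frac MN\Big)^{3/2}\sqrt{\frac{d_N}{r_0}}\,\frac{Ng}{d_N^3}-\Big(1+\frac{4r_0^2}\pi\Big)\frac g{d_N^5}.
$$

Comparing the two bounds proves Eq. (12).

The usual convergence tests can miss the truncation error. By Eq. (8), adding one orbital lowers $\Delta_M$ by a fraction $3/(2L)+O(L^{-2})$. By Eq. (9), the IPR is close to one when $M\ll N$. A calculation in the TF limit can therefore show both an energy plateau and an unsaturated IPR while its relative error diverges.

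### D. $N=50$ bosons

Take $N=50$, $\alpha=0.05$, $g=10$, and $\Omega=0.99$. This point lies within the range explored in Ref. [7] with $M\le5$. Equation (7) with $\eta=0.05$ gives $E_5\ge49.5+208.4-0.91$. Appendix E evaluates an explicit state of 50 localized bosons. The two bounds yield

$$
E_\infty\le E_{50}<194,\qquad E_5>256. \tag{13}
$$

Every five-orbital state is therefore more than 30% too high in total energy. For comparison, the gains from added orbitals reported for $N=50$ reach about 5% [7]. Equation (7) also gives $E_{14}>198$, so even fourteen fully optimized orbitals cannot match the explicit state.

## V. Conclusions and Outlook

We have determined how the multiconfigurational description of rotating dipolar bosons depends on the orbital number, for arbitrary particle number. Our results confirm the conclusion of Ref. [7] that correlations remain important in larger systems, and show that their effect is much larger than few-orbital calculations indicate. They also give a mechanism for clusters surrounded by an aura or by vortices: the bosons left without an orbital of their own are forced to share an extended one.

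The statements about structure are asymptotic, and do not identify any particular density computed at finite parameters. We have proved optimality of the aura state in the TF limit only. In the SC and FR limits, the exponents and the threshold are exact, but the constant for $M<N$ is known only within Eq. (10). It would be interesting to see whether the methods of Ref. [5] can close this gap. Finally, $M=N$ guarantees the leading energy in these two limits, but the occupations may need more orbitals to converge.

## Appendix A: Proof of the orbital inequality

Write $K_u=\operatorname{Tr}A_u$, so that $\int K_u\,du=M$ and $\int n_u\,du=N$. Expanding the square of $\sum_jA_u^{(j)}$ gives

$$
s_u^2=n_u(n_u-K_u)+v_u^2,\qquad v_u^2=\operatorname{Var}\Big(\sum_jA_u^{(j)}\Big)+\operatorname{Tr}\big[\gamma A_u(K_u-A_u)\big]\ge0. \tag{A1}
$$

We fix $M$ and use induction on $N>M$. Let $\sigma_N$ be the infimum of $\int s_u\,du$ over all $N$-boson states and detectors, and set $x=\min\{1,C\sigma_N/L\}$. Define the convex sequence

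$$
\varphi(j)=(L-j)(L-j-1)\ \text{ for }j\le L,\qquad \varphi(j)=0\ \text{ for }j>L.
$$

Then

$$
\sigma_{N-j}^2\ge x^2\varphi(j)\qquad(0\le j\le N). \tag{A2}
$$

For $j=0$ this follows from the definition of $x$. For $1\le j\le L-2$ it follows from Eq. (5) for $N-j$ bosons, and for larger $j$ it is trivial. In particular, the first case $N=M+1$ needs no induction hypothesis.

Let $I$ be the left side of Eq. (5), and define

$$
U=\{u:n_u\le Cs_u\},\qquad B=\int_UA_u\,du,\qquad p=\frac{\operatorname{Tr}\gamma B}L .
$$

With these definitions, $I=Lp+C\int_{U^c}s_u\,du$.

*First bound.* On $U^c$ we have $n_u>Cs_u$. Equation (A1) then gives $n_uCs_u\ge C^2s_u^2\ge C^2n_u(n_u-K_u)$. Dividing by $n_u$ and integrating,

$$
I\ge Lp+C^2(N-Lp-M+\operatorname{Tr}B)=L-C^2(p-\operatorname{Tr}B). \tag{A3}
$$

Hence $I\ge L$ if $\operatorname{Tr}B\ge p$. The same is clear if $p\ge1$. It remains to treat $\operatorname{Tr}B<p<1$. In this case $0\le B\le p$, and Eq. (A3) with $C^2\le L$ gives

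$$
I/L\ge1-p. \tag{A4}
$$

*Second bound.* We condition on the number $j$ of particles detected in $U$. The operator $F=1-B$ is invertible, and the operators $A_u'=F^{-1/2}A_uF^{-1/2}$ with $u\in U^c$ form a detector. If $\Gamma$ is the $N$-body state, define probabilities $P_j$ and normalized $(N-j)$-boson states $\Gamma_j$ by

$$
P_j\Gamma_j=\binom Nj\,(F^{1/2})^{\otimes(N-j)}\operatorname{Tr}_{1\dots j}\!\big[B^{\otimes j}\Gamma\big](F^{1/2})^{\otimes(N-j)}.
$$

Insert $1=B+F$ for each of the $N-2$ spectator particles in Eq. (4). This yields $s_u^2=\sum_jP_js_{u,j}^2$ on $U^c$, where $s_{u,j}$ refers to $\Gamma_j$ and $A'_u$. Minkowski's inequality and Eq. (A2) give

$$
\int_{U^c}s_u\,du\ge\Big[\sum_jP_j\Big(\int_{U^c}s_{u,j}\,du\Big)^2\Big]^{1/2}\ge x\Big[\sum_jP_j\varphi(j)\Big]^{1/2}. \tag{A5}
$$

We now compare $P_j$ with a binomial distribution, in the spirit of Hoeffding [13]. Since $B'=B/p$ lies between 0 and 1, the pair $\{B',1-B'\}$ is a detector. Let $P_n'$ be the probability of $n$ counts in $B'$. Its mean is $\operatorname{Tr}\gamma B'=L$, and

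$$
\sum_jP_jz^j=\big\langle(1-B+zB)^{\otimes N}\big\rangle=\sum_nP'_n(1-p+pz)^n .
$$

Thus $j$ is binomial with success probability $p$ and a random number $n$ of trials.

Let $\Phi(n)$ be the mean of $\varphi$ for $n$ trials. Its second difference is $p^2$ times the mean second difference of $\varphi$, so $\Phi$ is convex. Jensen's inequality gives

$$
\sum_jP_j\varphi(j)\ge\Phi(L)=L(L-1)(1-p)^2.
$$

Inserting this into Eq. (A5), we obtain

$$
I/L\ge p+x(1-p). \tag{A6}
$$

*Combining the bounds.* Adding $(1-x)$ times Eq. (A4) to Eq. (A6) gives $I\ge L/(2-x)$. This also holds in the cases where $I\ge L$, so it holds for every state and detector. Since $C\int s_u\,du\ge I$, taking the infimum gives $x\ge1/(2-x)$, which is $(1-x)^2\le0$. Therefore $x=1$ and $I\ge L$. ∎

## Appendix B: Lower bound at finite parameters

We bound $W$ by a mixture of autocorrelations, a standard device for repulsive potentials [14]. Let $f_t(\mathbf r)=(2t/\pi)e^{-2tr^2}$, so that $f_t*f_t=(t/\pi)e^{-tr^2}$. Then

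$$
W\ge\frac g{(r^2+r_0^2)^{3/2}}=\int_0^\infty(f_t*f_t)\,w(t)\,dt,\qquad w(t)=2g\sqrt{\frac\pi t}\,e^{-tr_0^2}.
$$

We keep only $t\ge t_0=\pi\eta^2/(4r_0^2)$. The total integral of $w$ is $2\pi g/r_0$, and $w\le2g\sqrt{\pi/t}$. It follows that

$$
a_0\equiv\int_{t_0}^\infty w\,dt\ge(1-\eta)\frac{2\pi g}{r_0},\qquad\int_{t_0}^\infty\frac{w}{4t}\,dt\le\frac{2gr_0}\eta. \tag{B1}
$$

For each $t$, use the detector $A_{\mathbf u}=Pf_t(\,\cdot-\mathbf u)P$. Since $V=f_t*V-\kappa/(4t)$ and $\boldsymbol\Pi^2/2\ge\Omega$,

$$
\langle H\rangle\ge N\Omega+\int_{t_0}^\infty\frac{w\,dt}{a_0}\Big[\int\Big(V(\mathbf u)n_{\mathbf u}+\frac{a_0}2s_{\mathbf u}^2\Big)d^2u-\frac{N\kappa}{4t}\Big].
$$

By Eq. (6), the inner integral is at least $\frac23L\sqrt{\kappa a_0(L-1)/\pi}$. Equation (B1) now gives Eq. (7). ∎

## Appendix C: Trial states

All our trial states are permanents of orbitals with disjoint supports. Their energies therefore contain no exchange terms.

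*Localized orbitals.* We use displaced Gaussians as in Ref. [10], cut off at radius $b$:

$$
\phi_{\mathbf X}(\mathbf r)=e^{i\Omega\mathbf X^\perp\cdot\mathbf r}\chi(\mathbf r-\mathbf X),\qquad\chi=\frac{e^{-r^2/2}\,(1-e^{r^2-b^2})_+}{\sqrt{\pi Z}} .
$$

The normalization is $Z=1-2b^2e^{-b^2}-e^{-2b^2}$. A normalized real radial function $qe^{-r^2/2}$ has one-body energy $1+\frac12\int|\nabla q|^2e^{-r^2}$. Evaluating this integral and adding the displacement energy gives

$$
\big\langle\tfrac12\boldsymbol\Pi^2+V\big\rangle_{\phi_{\mathbf X}}\le1+\epsilon(b)+\tfrac12\kappa X^2,\qquad\epsilon(b)=2b^2e^{-b^2}/Z. \tag{C1}
$$

*The aura.* Choose a real, normalized, smooth function $\psi$ with compact support away from the origin, and set $\psi_R(\mathbf r)=\psi(\mathbf r/R)/R$. We multiply it by a function $\Theta$ of periodic modulus, whose cell averages are $\overline{|\Theta|^2}=1$ and $\overline{|\Theta|^4}=\beta$.

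In the TF and SC limits, take

$$
\Theta=\sum_{\mathbf n\in\mathbb Z^2}e^{i\Omega\mathbf n^\perp\cdot\mathbf r}\,\xi(\mathbf r-\mathbf n).
$$

Here $\xi$ is smooth, normalized, and supported inside the unit cell, and $\beta=\int\xi^4$ can be arbitrarily close to one. The orbital $\phi_0=\psi_R\Theta$ has kinetic energy $O(1)=o(\mu)$.

In the FR limit, we follow the idea of Ref. [4] and modulate a vortex lattice. With $z=x+iy$, define $D=\Pi_x+i\Pi_y=-i(2\partial_{\bar z}+\Omega z)$. Then $\boldsymbol\Pi^2=2\Omega+D^\dagger D$ and $[D,D^\dagger]=4\Omega$. Let $\Theta$ be the triangular Abrikosov function [4,15]. It solves $D\Theta=0$, is periodic under magnetic translations, and has $\beta=\beta_A$. In particular, $D^\dagger\Theta$ is bounded. We set

$$
\phi_0=\psi_R\Theta+\frac i{2\Omega}(\partial_{\bar z}\psi_R)D^\dagger\Theta,\qquad\text{so that}\qquad D\phi_0=\frac1\Omega(\partial_{\bar z}^2\psi_R)D^\dagger\Theta .
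$$

The second term of $\phi_0$ is of relative order $1/R$. The kinetic energy of the normalized orbital is $\Omega+O(R^{-4})=\Omega+o(\mu)$, because $\mu\propto R^{-2}$ in this limit.

*Aura states.* In both constructions $\|\phi_0\|\to1$. Put $L$ bosons in the normalized orbital $\phi_0$. Put one boson in each of $M-1$ orbitals $\phi_{R\mathbf y_j}$ with $b=\sqrt R$, where the $\mathbf y_j$ are distinct points outside the support of $\psi$.

Interactions between different orbitals are $O(g/R^3)=O(\mu r_0/R)=o(\mu)$, and $\epsilon(b)=o(\mu)$. Each pair within the aura costs at most $a\int|\phi_0|^4$ by Young's inequality. Averaging over the period of $|\Theta|$ and using $a(L-1)/R^2=\pi\mu/2$, we find

$$
\frac{\Delta_M}\mu\le L\int\Big(y^2\psi^2+\frac{\pi\beta}4\psi^4\Big)d^2y+\sum_jy_j^2+o(1).
$$

The infimum of the integral over admissible $\psi$ is the Thomas-Fermi value $\frac23\sqrt\beta$. The $\mathbf y_j$ can be chosen arbitrarily small. This proves the upper bounds in Results 3 and 4. Using $N$ localized orbitals and no aura gives $\Delta_N=o(\mu)$.

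*Wigner molecules.* In the SC and FR limits, $d=(g/\kappa)^{1/5}\to\infty$. Place orbitals with $b=\sqrt d$ at the points $d\,\mathbf y_j$, where the $\mathbf y_j$ attain $e_N$. Equation (C1) gives $\Delta_N\le[e_N+o(1)]\kappa d^2$.

Conversely, $E_\infty-N\Omega$ is at least $\kappa d^2$ times the classical minimum with pair potential $(y^3+\alpha/d^3)^{-1}$. These classical energies are continuous and confining, and they increase with $d$, so their minima converge to $e_N$. Since $N(1-\Omega)=o(\kappa d^2)$ and $\kappa d^2=g^{2/5}\kappa^{3/5}$, Eq. (11) follows.

For Result 6, use the $N$ sites closest to the origin on a square lattice of spacing $d_N$, with $b=d_N/4$. The trap energy is $O(\kappa N^2d_N^2)=O(Ng/d_N^3)$. The interaction has the same order because $|\mathbf n|^{-3}$ is summable on the lattice. Finally, $\epsilon(b)\le g/d_N^3$ once $d_N\ge d_0$. ∎

## Appendix D: The Thomas-Fermi limit

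Let $\Psi$ be an $M$-orbital state with energy $E_M+o(\mu)$. By Appendix C, this energy is at most $\frac23L\mu+o(\mu)$. We use cell localization and a Poincaré inequality, as is customary for Bose gases [16].

Divide the plane into squares $Q_u$ of side $\ell=\Lambda r_0$, where $\Lambda=(\mu r_0^2)^{-1/8}$, and take $A_u=P1_{Q_u}P$. Then $\Lambda\to\infty$ and $\ell/R\to0$. The cell coupling $a_\ell=\ell^{-2}\iint_{Q_u\times Q_u}W$ satisfies $a_\ell/a\to1$.

### 1. Pair density within a cell

Let $G(\mathbf r,\mathbf r')=\|\hat\Psi(\mathbf r')\hat\Psi(\mathbf r)\Psi\|$, where $\hat\Psi$ is the field operator. Then $s_u$ is the $L^2$ norm of $G$ on $Q_u\times Q_u$. Each component of $\boldsymbol\Pi\hat\Psi(\mathbf r)\Psi$ is built from the same orthonormal orbitals $\phi_1,\dots,\phi_M$. The diamagnetic inequality therefore gives

$$
|\nabla_{\mathbf r}G|^2\le N\sum_{i=1}^M|\phi_i(\mathbf r')|^2\,\|\boldsymbol\Pi\hat\Psi(\mathbf r)\Psi\|^2 .
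$$

Let $q_u$ be the $L^2$ distance of $G$ from its mean on $Q_u\times Q_u$, and let $\tau_u=\int_{Q_u}\|\boldsymbol\Pi\hat\Psi(\mathbf r)\Psi\|^2$. The Poincaré inequality gives $q_u^2\le2\ell^2NK_u\tau_u/\pi^2$. Since $\sum K_u=M$ and $\sum\tau_u=O(\mu)$, Cauchy-Schwarz yields $\sum q_u=O(\ell\sqrt\mu)$.

Set $\lambda=a_\ell/(C\ell)^2$ and define $t_u\ge0$ by $\lambda t_u^2=\iint_{Q_u\times Q_u}WG^2$. For constant $G$ we would have $t_u=Cs_u$. In general, the triangle inequality and $\ell^2W(0)/a_\ell=O(\Lambda^2)$ give

$$
Cs_u\le t_u+O(\Lambda)\,q_u,\qquad\Lambda\sum_uq_u=O\big((\mu r_0^2)^{1/4}\big)=o(1). \tag{D1}
$$

By Result 1, the numbers $m_u=\min\{n_u,t_u\}$ satisfy $\sum m_u\ge L-o(1)$.

### 2. Energy and density

Let $V_u=\min_{Q_u}V$ and $t_u^*=(\mu-V_u)_+/\lambda$. Drop the kinetic energy and the interactions between cells, and complete the square:

$$
\langle H\rangle\ge\sum_u\Big(V_un_u+\frac\lambda2t_u^2\Big)\ge\mu\sum_um_u-\frac\lambda2\sum_u(t_u^*)^2+\mathcal R .
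$$

The remainder is a sum of nonnegative terms,

$$
\mathcal R=\sum_u\Big[V_u(n_u-m_u)+(V_u-\mu)_+m_u+\frac\lambda2(t_u-m_u)^2+\frac\lambda2(m_u-t_u^*)^2\Big].
$$

Riemann sums give $\sum t_u^*\to L$ and $\frac\lambda2\sum(t^*_u)^2=\frac13L\mu+o(\mu)$. This proves Eq. (8), and it shows that $\mathcal R=o(\mu)$.

Choose $\delta\to0$ so slowly that both $\mathcal R$ and $E_\infty$ are $o(\delta\mu)$. Call a cell *core* if $V_u<\delta\mu$, *aura* if $\delta\mu\le V_u\le2\mu$, and *outer* otherwise.

There are $O(R^2/\ell^2)=O(\lambda/\mu)$ core and aura cells. By Cauchy-Schwarz, the sum of $|t_u-m_u|+|m_u-t_u^*|$ over them is $o(1)$. The first two terms of $\mathcal R$ control $n_u-m_u$ on the aura and $n_u$ on the outer cells. Since $\sum_{\rm core}t^*_u\to0$, we obtain

$$
\sum_{\rm core}t_u\to0,\qquad\sum_{\rm aura}\big(|n_u-t_u|+|n_u-t_u^*|\big)\to0,\qquad\sum_{\rm outer}n_u\to0. \tag{D2}
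$$

The aura therefore holds $L+o(1)$ particles with the Thomas-Fermi profile, and the core holds the other $M-1+o(1)$. This is the density in Eq. (9).

### 3. The state

Set $k_u=1$ on the core and $k_u=L$ on the aura. Until stated otherwise, sums run over these two kinds of cell. Equations (D1) and (D2) give

$$
s_u\le\sqrt{1-1/k_u}\;n_u+\varepsilon_u,\qquad\varepsilon_u\ge0,\qquad\sum\varepsilon_u\to0 .
$$

Squaring and using Eq. (A1),

$$
n_u\Big(\frac{n_u}{k_u}-K_u\Big)+v_u^2\le2n_u\varepsilon_u+\varepsilon_u^2. \tag{D3}
$$

Treating $n_u>\varepsilon_u$ and $n_u\le\varepsilon_u$ separately gives $K_u\ge n_u/k_u-3\varepsilon_u$. But $\sum n_u/k_u\to M$, while the sum of $K_u$ over all cells is exactly $M$. Hence

$$
\sum\Big|K_u-\frac{n_u}{k_u}\Big|\to0,\qquad\sum_{\rm outer}K_u\to0,\qquad\sum v_u\to0. \tag{D4}
$$

The last limit follows from the first, Eq. (D3), and Cauchy-Schwarz.

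Identify $\mathcal K$ with $\mathbb C^M$. Give each pair $(A,k)=(A_u/K_u,k_u)$ the weight $K_u$, omitting cells with $K_u=0$. This defines a measure of mass at most $M$ on a compact set. Along a subsequence, the measure converges weakly and $\Psi$ converges to a vector $\Psi_*$.

By Eq. (D4), the integral of $A$ over the limiting measure is the identity. On its support, the state $\Psi_*$ satisfies

$$
\operatorname{Tr}\gamma A=k,\qquad\operatorname{Tr}[\gamma A(1-A)]=0,\qquad\operatorname{Var}\sum_jA^{(j)}=0.
$$

If $A$ had rank above one, then $A(1-A)\ge cA$ for some $c>0$, which contradicts the first two equations. So $A=|e\rangle\langle e|$, and the third equation says that the orbital $e$ holds exactly $k$ bosons.

Suppose two such orbitals were neither parallel nor orthogonal. Iterated commutators of their number operators would annihilate $\Psi_*$ and span the $\mathfrak{su}(2)$ algebra of their plane. Bosons in two modes have no $SU(2)$-invariant state other than the vacuum, which contradicts $k\ge1$.

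These orbitals thus form an orthonormal basis of $\mathbb C^M$, each with occupation $1$ or $L$. Since $N=L+M-1$, exactly one has occupation $L$. Every limit point of $\Psi$ is therefore a permanent $|L,1,\dots,1\rangle$, and the IPR follows.

Finally, $\sum_{\rm aura}A_u$ converges to the projector on the $L$-fold occupied orbital. The probability that $\Psi$ has no particle in the aura cells thus tends to zero. In an exact ground state, the probability of finding any particle there is at most $E_\infty/(\delta\mu)\to0$. The two states are therefore asymptotically orthogonal. ∎

## Appendix E: Explicit state for $N=50$

We place localized orbitals with $b=2.5$ on the 50 sites closest to the origin of a triangular lattice with spacing 5. Then $Z>0.9758$ and $\epsilon(b)<0.0248$.

In lattice units, the occupied shells have squared radii $0,1,3,4,7,9,12,13$ and populations $1,6,6,6,12,6,6,7$. The squared radii add up to 349. With $\kappa=0.0199$, Eq. (C1) bounds the one-body energy by

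$$
50(1.0248)+\tfrac12(0.0199)(25)(349)<138.1 .
$$

Consider two sites at distance $s\ge5$. Since $|\chi|^2\le e^{-r^2}/(\pi Z)$, their interaction is at most $Z^{-2}$ times the mean of $g/[(s-Y)_+^3+\alpha]$, where $Y$ is a standard normal variable.

We bound this function by a step function with jumps at $Y=js/5$ for $j=0,\dots,4$. Write $T(y)$ for the probability that $Y>y$. For $s\ge5$, we have $T(js/5)\le T(j)$, and $s^3T(4s/5)$ is decreasing. With $\alpha=0.05$, the mean is therefore at most $g/s^3$ times

$$
1+0.954\,T(0)+2.68\,T(1)+11\,T(2)+110\,T(3)+2500\,T(4)<2.4 .
$$

The unit triangular lattice satisfies $\sum_{\mathbf n\ne0}|\mathbf n|^{-3}<11.04$ [17]. For $g=10$, the total interaction is thus below

$$
\frac{50}2\cdot\frac{11.04\cdot2.4\cdot10}{125\,Z^2}<55.7 .
$$

Adding the two contributions gives $E_{50}<194$.
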